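\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\cz}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\calS}{\mathcal S}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\fn}[1]{\Vert#1\Vert_{\mathrm F}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\gw}{\mathsf w}
\newcommand{\sfl}{\mathsf{sf}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\title{Sharp RIP-like Properties in Subsampled Blind Deconvolution,\\
With and Without Spectral Flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
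We study $m$ samples, at arbitrary fixed positions, of the convolution of two
signals of length $n$ that are sparse over Gaussian dictionaries. For sparsity
levels $s_1,s_2$ and spectral flatness $\mu$, Lee and Junge proved RIP-like
properties when $m\gtrsim(\mu s_1+s_2)\log^5n$. We show that the lower isometry
bound needs neither flatness nor extra logarithms. It holds, and yields uniform
stable recovery by least squares, when
$m\gtrsim s_1\log(en/s_1)+s_2\log(en/s_2)$. We then bound the two-sided
distortion of inner products, with no orthogonality assumption. For
$\mu\ge10\log n$, matching lower bounds show that this determines the restricted
isometry constant of the worst sampling set up to an absolute factor. For a random
sampling set and moderate sparsity, flatness constrains only the signal length,
and not the number of samples.
\end{abstract}

\section{Introduction}

\subsection{Subsampled convolution of sparse signals}

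Let $\Omega\subset\mathbb Z_n$ consist of $m$ distinct indices, and let
$S_\Omega:\cz^n\to\cz^m$ be the restriction to $\Omega$. In subsampled blind
deconvolution one seeks $u,v\in\cz^n$, up to scaling, from
\[
b=\A(uv^\top)+z,\qquad
\A(uv^\top):=\sqrt{\frac nm}\,S_\Omega(\Phi u\circledast\Psi v).
\]
Here $\circledast$ is circular convolution, $z$ is noise, and $\A$ is extended
linearly to $\cz^{n\times n}$ as in \cite{ARR}. Throughout, the dictionaries
$\Phi,\Psi\in\cz^{n\times n}$ are independent with i.i.d.\ $CN(0,1/n)$ entries.
This is the model of Lee and Junge \cite{LJ}, who impose two priors.

\begin{description}
\item[Sparsity.] The vectors $u,v$ lie in $\Gamma_{s_1},\Gamma_{s_2}$, where
$\Gamma_s$ is the set of $s$-sparse vectors. More generally, $\Gamma_s$ may be
replaced by $\widetilde\Gamma_s:=\{u:\norm u_1\le\sqrt s\norm u_2\}$.
\item[Spectral flatness.] With $F$ the unitary DFT matrix, let
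$\sfl(x):=n\norm{Fx}_\infty^2/\norm{Fx}_2^2\in[1,n]$. Then
$\sfl(\Phi u)\le\mu_1$ and $\sfl(\Psi v)\le\mu_2$.
\end{description}

\subsection{Known RIP-like properties}

The operator $\A$ has the restricted angle-preserving property (RAP) with
constant $\delta$ on a pair of sets $\calS,\calS'$ if
\[
|\ip{\hat X}{(\A^*\A-\mathrm{id})X}|\le\delta\fn{\hat X}\fn X,
\qquad X\in\calS,\ \hat X\in\calS'.
\]
The case $\hat X=X$ is the restricted isometry property (RIP).

Using the chaos bound of \cite{KMR}, Lee and Junge \cite[Theorem~1.4]{LJ} proved
the RAP for approximately sparse rank-1 matrices whose second factors are flat,
provided that
\begin{equation}\label{eq:LJ}
m\ge C\delta^{-2}(\mu_2s_1+s_2)\log^5n,
\end{equation}
and symmetrically for the first factors. Their Theorem~1.6 and Corollary~1.7
concern the mixed case, in which $X$ and $\hat X$ are flat on different sides.
These assume $m\ge C\delta^{-2}(\mu_2s_1+\mu_1s_2)\log^5n$ and
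$\ip{\hat X}X=0$. The recovery guarantee of \cite{LLJB} rests on these results.

More is known when $m=n$, since the measurements are then independent and of
rank one in the Fourier domain. Identifiability is settled in \cite{LLB,KK}.
Lower bounds for independent measurements can be obtained from $\ell_1$ estimates
or the small-ball method \cite{CZ,KM}. The theorem of Chen and Sanz-Alonso on
multi-product empirical processes \cite{CS} gives a two-sided bound without
flatness, which in the notation below is $\sqrt{d/n}+d_1d_2/n$. The preprint
\cite{AKR} states an RIP without flatness for
$m=n\gtrsim(s_1+s_2)\,\mathrm{polylog}\,n$. That statement cannot hold in general,
because $n\gtrsim s_1s_2$ is necessary by Theorem~\ref{thm:sharp}(b). None of
these results treats a general set $\Omega$, for which the measurements are
dependent.

\subsection{Sharp RIP-like properties}

Our results hold for arbitrary coefficient sets. Let
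$\gw(T):=\E\sup_{t\in T}|\ip gt|$, where $g$ has i.i.d.\ $CN(0,1)$ entries. We fix
$n\ge3$, nonempty compact sets $U,V$ of unit vectors in $\cz^n$, and numbers
$d_1,d_2$ such that
\begin{equation}\label{eq:H}
\gw(U)^2\le4d_1,\qquad \gw(V)^2\le4d_2,\qquad d_1,d_2\ge\log n,\qquad
d:=d_1+d_2\le m.
\end{equation}
For the unit vectors of $\widetilde\Gamma_{s_1}$ and $\widetilde\Gamma_{s_2}$ one
may take (see Section~\ref{sec:facts})
\begin{equation}\label{eq:sparse}
d_i=s_i\log(en/s_i).
\end{equation}
``With high probability'' means with probability at least
$1-Ce^{-\min(d_1,d_2)}$. Multiplying $d_1,d_2$ by a constant $\beta\ge1$ makes
this at least $1-Cn^{-\beta}$.

The first theorem involves no flatness.

\begin{theorem}\label{thm:lower}
Assume \eqref{eq:H}. For every fixed $\Omega$, with high probability,
\[
\norm{\A(X)}_2^2\ge\fn X^2-C\sqrt{\frac dm}\,\big(|\alpha|^2+|\beta|^2\big)
\]
for all $X=\alpha uv^\top+\beta\hat u\hat v^\top$ with $u,\hat u\in U$,
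$v,\hat v\in V$ and $\alpha,\beta\in\cz$.
\end{theorem}

\begin{cor}\label{cor:rec}
Let $d_1,d_2$ be given by \eqref{eq:sparse}, let $0<\delta<1$, and let
$m\ge C\delta^{-2}(d_1+d_2)$. Put
$\mathcal M:=\{uv^\top:u\in\Gamma_{s_1},v\in\Gamma_{s_2}\}$. For every fixed
$\Omega$, with high probability,
\[
\norm{\A(X-X')}_2^2\ge(1-\delta)\fn{X-X'}^2\qquad\text{for all }X,X'\in\mathcal M.
\]
On this event, for all $X\in\mathcal M$ and $b=\A(X)+z$, every minimizer
$\hat X$ of $\norm{b-\A(\cdot)}_2$ over $\mathcal M$ satisfies
$\fn{\hat X-X}\le2\norm z_2/\sqrt{1-\delta}$.
\end{cor}

\begin{proof}
The singular value decomposition writes $X-X'$ as
$\alpha uv^\top+\beta\hat u\hat v^\top$, with unit vectors
$u,\hat u\in\Gamma_{2s_1}$, $v,\hat v\in\Gamma_{2s_2}$ and
$\alpha^2+\beta^2=\fn{X-X'}^2$. Apply Theorem~\ref{thm:lower} with $2d_1,2d_2$.
For the last claim, note that $\norm{\A(\hat X-X)}_2\le2\norm z_2$.
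\end{proof}

For the two-sided bound, fix $\mu_1,\mu_2\in[1,n]$ and define
\begin{align*}
\calS_1&:=\{uv^\top:u\in U,\ v\in V,\ \sfl(\Phi u)\le\mu_1\},\\
\calS_2&:=\{uv^\top:u\in U,\ v\in V,\ \sfl(\Psi v)\le\mu_2\}.
\end{align*}
Let
\begin{equation}\label{eq:delta}
\delta_2:=\sqrt{\frac{d_1+d_2}m}
+\min\Big\{\frac{\mu_2d_1}m,\frac{d_1d_2}n\Big\}+\frac{d_2\log\mu_2}n,
\end{equation}
and define $\delta_1$ by exchanging the indices $1$ and $2$.

\begin{theorem}\label{thm:rap}
Assume \eqref{eq:H}. For every fixed $\Omega$, with high probability,
\[
|\ip{\hat X}{(\A^*\A-\mathrm{id})X}|\le C\sqrt{\delta_i\delta_j}
\qquad\text{for all }X\in\calS_i,\ \hat X\in\calS_j,\ i,j\in\{1,2\}.
\]
\end{theorem}

In particular, for $0<\delta<1$, condition \eqref{eq:LJ} can be replaced by
\[
m\ge C\delta^{-2}(d_1+d_2)+C\delta^{-1}(\mu_2d_1+d_2\log\mu_2),
\qquad d_i=s_i\log(en/s_i),
\]
and the mixed case needs no orthogonality. Taking $\mu_2=n$ shows that if
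$n\ge C\delta^{-1}d_1d_2$, then $m\ge C\delta^{-2}(d_1+d_2)$ samples give the RAP
with no flatness prior at all. The case $m=n$ of this last statement is the bound
of \cite{CS}.

Random sampling reduces the cost of flatness further.

\begin{cor}\label{cor:random}
Assume \eqref{eq:H}, $d\le n/\log^4n$ and $\mu_1,\mu_2\ge\log n$. Let $\Omega$ be
a uniformly random $m$-subset, independent of $\Phi,\Psi$. Then
Theorem~\ref{thm:rap} holds with $\mu_2d_1/m$ and $\mu_1d_2/m$ replaced by
$\mu_2d_1/n$ and $\mu_1d_2/n$. The failure probability increases by at most
$n^{-\log^3n}$.
\end{cor}

All three terms of \eqref{eq:delta} are needed.

\begin{theorem}\label{thm:sharp}
Let $n$ exceed an absolute constant, $3\le s_1,s_2\le n$, and
$10\log n\le\mu_2\le n$. Let $U,V$ be the unit vectors of
$\Gamma_{s_1},\Gamma_{s_2}$, let $d_1,d_2$ be given by \eqref{eq:sparse}, and let
$d\le m$. Put $\kappa=n/m$ if $\Omega$ is a subgroup of $\mathbb Z_n$ (uniform
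decimation), and $\kappa=1$ otherwise. For every $\Omega$, each of the following
has probability at least $c$:
\begin{enumerate}
\item[(a)] $\inf_{X\in\calS_2}\norm{\A(X)}_2^2\le1-c\sqrt{d/m}$;
\item[(b)] $\sup_{X\in\calS_2}\norm{\A(X)}_2^2\ge
1+c\,d_1\min\{\kappa\mu_2,d_2\}/n-C/\sqrt m$;
\item[(c)] $\sup_{X\in\calS_2}\norm{\A(X)}_2^2\ge1+c\,d_2\log(\mu_2)/n-C/\sqrt m$.
\end{enumerate}
\end{theorem}

Since $d\ge\log n$, the term $C/\sqrt m$ is negligible next to $\sqrt{d/m}$.
Thus, in this range, Theorem~\ref{thm:lower} is sharp for every $\Omega$. The RIP
constant on $\calS_2$ is of order $\delta_2$ for uniform decimation, and no
sampling set improves on the bound of Corollary~\ref{cor:random}.

The proofs split $\norm{\A(X)}_2^2$ into a Huber-type functional and a
nonnegative remainder. The first part concentrates at the Gaussian rate
$\sqrt{d/m}$ for all signals, and flatness enters only through the remainder.
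Section~\ref{sec:sup} proves the required concentration inequality, and
Section~\ref{sec:key} proves two approximation estimates. The main results are
derived in Section~\ref{sec:proofs}.

\subsection{Notations}

The letters $C,c$ denote positive absolute constants that may change from line to
line, and $a\lesssim b$ means $a\le Cb$. A \emph{standard Gaussian} vector or
matrix has i.i.d.\ $CN(0,1)$ entries. Distances and Lipschitz constants refer to
the Euclidean or Frobenius norm. We write $\odot$ for the entrywise product and
$D_y$ for the diagonal matrix with diagonal $y$. Put
\[
A:=\sqrt nF\Phi,\qquad B:=\sqrt nF\Psi,\qquad W:=S_\Omega F^*,\qquad P:=W^*W.
\]
Then $A,B$ are independent and standard Gaussian. The columns $w_j$ of $W$ satisfy
$\sum_jw_jw_j^*=I_m$ and $\norm{w_j}_2^2=m/n$. Hence $P$ is an orthogonal
projection with $P_{jj}=m/n$, whose range we call $E$. Let $\eta(X)\in\cz^n$ be the
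diagonal of $AXB^\top$. The convolution theorem gives
\begin{equation}\label{eq:fourier}
\eta(uv^\top)=Au\odot Bv,\qquad \A(X)=m^{-1/2}W\eta(X),\qquad
m\norm{\A(X)}_2^2=\norm{P\eta(X)}_2^2.
\end{equation}
Finally, the norm $\norm y_W:=\norm{WD_y}_{2\to2}$ satisfies
$\norm y_W\le\norm y_\infty$ and $\norm y_W\le\sqrt{m/n}\,\norm y_2$.

\section{Suprema of Lipschitz Functionals}\label{sec:sup}

\subsection{Standard facts}\label{sec:facts}

We use the following results, in which $g$ is standard Gaussian.

\begin{itemize}
\item \emph{Concentration and the Poincar\'e inequality} \cite{BLM}. If $f$ is
$L$-Lipschitz, then $\mathbb P(f(g)>\E f(g)+L\sqrt t)\le e^{-t}$. If $f$ is locally
Lipschitz, then $\Var f(g)\le\E\norm{\nabla f(g)}_2^2$.
\item \emph{Operator norm.} A standard Gaussian $n\times N$ matrix with $N\le2n$
has norm at most $C\sqrt n$, both in expectation and with probability at least
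$1-e^{-n}$.
\item \emph{Majorizing measures} \cite{Tal}. A bounded subset $T$ of a Euclidean
space has subsets $T_k$ with $|T_k|\le2^{2^k}$ and
$\sup_{t\in T}\sum_{k\ge0}2^{k/2}\dist(t,T_k)\lesssim\gw(T)$.
\item \emph{Sudakov--Fernique} \cite[Theorem~2.2.3]{AT}. If two bounded real
Gaussian processes satisfy $\E X_t=\E Y_t$ and $\Var(X_s-X_t)\le\Var(Y_s-Y_t)$ for
all $s,t$, then $\E\sup X_t\le\E\sup Y_t$.
\end{itemize}

Let $\norm g_{(s)}$ be the $\ell_2$ norm of the $s$ largest entries of
$g\in\cz^N$. The $|g_j|^2$ are standard exponential, so
$\E\norm g_{(s)}^2=s(1+\sum_{j=s+1}^N1/j)$. Therefore
\begin{equation}\label{eq:tops}
\tfrac12s\log(eN/s)\le\E\norm g_{(s)}^2\le s\log(eN/s),\qquad
\Var\norm g_{(s)}\le1.
\end{equation}
A unit vector $u\in\widetilde\Gamma_s$ satisfies $|\ip gu|\le2\norm g_{(s)}$. This
well-known estimate justifies \eqref{eq:sparse}.

If $\eta$ has independent symmetric entries with $\E|\eta_j|^4\lesssim1$, then
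expanding the products gives
\begin{equation}\label{eq:mom}
\E\norm{P\eta}_2^2=\frac mn\E\norm\eta_2^2,\qquad
\Var\norm{P\eta}_2^2\lesssim\fn P^2=m,\qquad
\E|(P\eta)_j|^4\lesssim\frac{m^2}{n^2}.
\end{equation}

\subsection{Functions of several Gaussian projections}

Schechtman \cite{Sch} bounded the uniform deviation of a norm of one Gaussian
projection. We need a version for a Lipschitz function of four projections with
arbitrary correlations. We obtain it by running a martingale along each chain.

\begin{lemma}\label{lem:chain}
Let $G\in\cz^{n\times N}$ be standard Gaussian with $N\le2n$. Let $T$ be a subset
of the unit ball of $\cz^N$, and suppose $\log n\le p\le n$ and
$\gw(T)\le3\sqrt p$. Let $T^4$ be the set of $N\times4$ matrices with columns in
$T$. If $\phi:\cz^{n\times4}\to\mathbb R$ is $1$-Lipschitz, then with probability
at least $1-Ce^{-p}$,
\[
\sup_{M\in T^4}|\phi(GM)-\E\phi(GM)|\le C\sqrt p.
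\]
\end{lemma}

\begin{proof}
Apply the majorizing measure theorem to $T^4$, and shift the index by
$\lceil\log_2p\rceil$. This gives sets $T_k\subset T^4$ with
$\log|T_k|\le2^{k+1}p$ and, for each $M$, points $\pi_k\in T_k$ such that
$\epsilon_k:=\fn{M-\pi_k}$ satisfies $\sum_{k\ge0}2^{k/2}\epsilon_k\le C$. Put
$\epsilon_{-1}:=2$ and $k_*:=\lceil\log_2n\rceil$.

Let $E_k$ be the span of the columns of $\pi_0,\dots,\pi_k$, with $E_{-1}=\{0\}$.
Let the columns of $Q_k$ be an orthonormal basis of $E_k\cap E_{k-1}^\perp$, chosen
as a function of $\pi_0,\dots,\pi_k$. There are at most four columns, and
$\fn{Q_k^*M}\le\epsilon_{k-1}$. Round the real and imaginary parts of the entries
of $Q_k^*M$ toward zero to multiples of $1/n$, and call the result $R_k$. With
$\tilde M:=\sum_{k\le k_*}Q_kR_k$, we have
\begin{equation}\label{eq:round}
\fn{R_k}\le\epsilon_{k-1},\qquad\sum_k\fn{R_k}^2\le4,\qquad
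\fn{M-\tilde M}^2\le\epsilon_{k_*}^2+\frac{32(k_*+1)}{n^2}\lesssim\frac1n.
\end{equation}

For a positive semidefinite $4\times4$ matrix $\Sigma$, put
$\phi_\Sigma(Y):=\E\phi(Y+G'\Sigma^{1/2})$, where $G'$ is a standard Gaussian
$n\times4$ matrix. This function is $1$-Lipschitz. Let
\[
Y_k:=\sum_{l\le k}GQ_lR_l,\qquad \Sigma_k:=\sum_{k<l\le k_*}R_l^*R_l,\qquad
\Delta_k:=\phi_{\Sigma_k}(Y_k)-\phi_{\Sigma_{k-1}}(Y_{k-1}).
\]
The matrices $GQ_l$ are independent and standard Gaussian. Hence
\[
\phi(G\tilde M)-\E\phi(G\tilde M)=\sum_{k=0}^{k_*}\Delta_k .
\]
Moreover, given $GQ_0,\dots,GQ_{k-1}$, the variable $\Delta_k$ is a centered
$\fn{R_k}$-Lipschitz function of $GQ_k$. So
$\mathbb P(|\Delta_k|>\fn{R_k}\sqrt t)\le2e^{-t}$.

Since $\Sigma_{k-1}=\Sigma_k+R_k^*R_k$, the variable $\Delta_k$ depends on $M$ only
through
\[
(\pi_0,\dots,\pi_k,\ R_0,\dots,R_k,\ \Sigma_k).
\]
The entries of the $R_l$ and of $\Sigma_k$ lie in $n^{-2}\mathbb Z[i]$ and have
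modulus at most $4$. The number of these tuples is therefore at most
$\exp(C2^kp+C(k+2)\log n)\le\exp(C'2^kp)$. Take $t=(C'+1)2^kp$ and a union bound
over the tuples and over $k$. With probability at least $1-Ce^{-p}$, for all $M$,
\[
\sum_k|\Delta_k|\lesssim\sqrt p\sum_{k\ge0}2^{k/2}\epsilon_{k-1}\lesssim\sqrt p.
\]
By \eqref{eq:round} and the bound on $\norm G_{2\to2}$, replacing $\tilde M$ by $M$
changes $\phi(G\tilde M)$ and its mean by $O(1)$, outside an event of probability
$e^{-n}$.
\end{proof}

\section{Key Approximation Estimates}\label{sec:key}

\subsection{Flat approximation within the range of $P$}

For an absolute constant $C_0$, fixed by the next lemma, define
\[
K:=\Big\{z\in E:\ \norm z_\infty^2\le\frac md,\ \
\norm z_4^4\le\frac{C_0m^2}n\Big\},\qquad \rho(\eta):=\dist(P\eta,K).
\]
The set $K$ is compact and convex. We show that $P\eta$ is typically close to it.
Clipping the entries of $P\eta$ would leave $E$, so we argue by duality and
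Maurey's random rounding \cite{Pis}. A related use of rounding appears in
\cite{Bel}.

\begin{lemma}\label{lem:flat}
Let $1\le d\le m$, and let $\eta\in\cz^n$ have i.i.d.\ symmetric entries with
$(\E|\eta_j|^6)^{1/6}\le4$. If $C_0$ is large enough, then
$\mathbb P(\rho(\eta)^2\le Cd)\ge0.9$.
\end{lemma}

\begin{proof}
Put $\lambda:=\sqrt{m/(2d)}$, $L:=(n/d)^{1/4}$ and
\[
K_0:=\{z\in E:|\re z_j|,|\im z_j|\le\lambda\text{ for all }j\}.
\]
Let $\xi_j:=\eta_j1_{\{|\eta_j|\le L\}}$. By \eqref{eq:mom},
\begin{equation}\label{eq:trunc}
\E\norm{P(\eta-\xi)}_2^2\le mL^{-4}\E|\eta_1|^6\lesssim md/n.
\end{equation}
Write $|h|_1:=\sum_j(|\re h_j|+|\im h_j|)$. Strong duality for a feasible convex
quadratic program gives
\begin{align*}
\dist(P\xi,K_0)^2
&=\sup_{h\in\cz^n}\min_{z\in E}
\big[\norm{P\xi-z}_2^2+2\re\ip hz-2\lambda|h|_1\big]\\
&=\sup_{h\in\cz^n}\big[2\re\ip{Ph}\xi-\norm{Ph}_2^2-2\lambda|h|_1\big].
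\end{align*}

Let $\theta:=\lambda n/m$. Given $h$, round its $2n$ real coordinates
independently to adjacent multiples of $\theta$, preserving their means. A
coordinate $t$ keeps its mean absolute value and acquires variance at most
$\theta|t|$. Since $P_{jj}=m/n$, the rounded vector $\tilde h$ satisfies
\[
\E|\tilde h|_1=|h|_1,\qquad
\E\norm{P\tilde h}_2^2\le\norm{Ph}_2^2+\lambda|h|_1.
\]
Consequently, with $\mathcal L:=(\theta\mathbb Z[i])^n$,
\[
\dist(P\xi,K_0)^2\le\sup_{h\in\mathcal L}Z_h,\qquad
Z_h:=2\re\ip{Ph}\xi-\norm{Ph}_2^2-\lambda|h|_1.
\]
The $\xi_j$ are independent, symmetric and bounded by $L$, so Hoeffding's lemma
gives $\E e^{Z_h/(2L^2)}\le e^{-\lambda|h|_1/(2L^2)}$. Also
$\lambda\theta/(2L^2)=L^2/4$. By Jensen's inequality,
\[
\E\dist(P\xi,K_0)^2\le2L^2\log\Big(1+\frac2{e^{L^2/4}-1}\Big)^{2n}
\le\frac{8nL^2}{e^{L^2/4}-1}\lesssim\frac n{L^8}=\frac{d^2}n.
\]

Let $z$ be the point of $K_0$ nearest to $P\eta$. The last bound and
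\eqref{eq:trunc} give $\E\norm{P\eta-z}_2^2\lesssim md/n\le d$. We have
$\norm z_\infty^2\le m/d$. For each $j$, either $|z_j|\le2|(P\eta)_j|$ or
$|z_j|\le2|z_j-(P\eta)_j|$. Hence, by \eqref{eq:mom},
\[
\E\norm z_4^4\le16\,\E\norm{P\eta}_4^4+\frac{4m}d\,\E\norm{P\eta-z}_2^2
\lesssim\frac{m^2}n.
\]
By Markov's inequality, with probability at least $0.9$ both $z\in K$ and
$\norm{P\eta-z}_2^2\le Cd$.
\end{proof}

\subsection{Trimming a Gaussian multiplier}

The next lemma produces the term $\log\mu_2$ in \eqref{eq:delta}, where a matrix
Chernoff bound would give $\log n$. Its proof adapts the barrier method of
\cite{BSS,SV}. In place of a trace, we follow one quadratic form of the resolvent
at a time.

\begin{lemma}\label{lem:trim}
Let $g\in\cz^n$ be standard Gaussian and let $\ell\ge1$. There is a measurable
function $g'$ of $g$ such that
\[
\norm{g'}_W^2\le8+\frac{16\ell m}n\quad\text{always},\qquad
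\E\norm{g-g'}_2^2\le2ne^{-\ell}.
\]
\end{lemma}

\begin{proof}
Let $\tau:=1/(8\ell)$ and $R_0:=(16\ell m/n)^{-1}I_m$. For $j=1,\dots,n$, put
$q_j:=w_j^*R_{j-1}w_j$ and
\[
(g_j',t_j):=\begin{cases}
\big(g_j1_{\{|g_j|^2\le4\ell\}},\ |g_j'|^2-8\big)&\text{if }q_j\le\tau,\\
(0,0)&\text{if }q_j>\tau,
\end{cases}
\qquad R_j^{-1}:=R_{j-1}^{-1}-t_jw_jw_j^*.
\]
Since $t_jq_j\le1/2$, every $R_j$ is positive definite. As $|g_j'|^2\le t_j+8$,
\[
\sum_j|g_j'|^2w_jw_j^*\preceq8I_m+\sum_jt_jw_jw_j^*\preceq8I_m+R_0^{-1}.
\]
This is the first claim.

Fix $i$ and let $Z_j:=w_i^*R_jw_i$, so that $Z_0=\tau/2$ and $Z_{i-1}=q_i$. If
$q_j>\tau$, then $Z_j=Z_{j-1}$. Otherwise the Sherman--Morrison formula gives
\[
Z_j-Z_{j-1}=\frac{t_j}{1-t_jq_j}\,b_j\le(2|g_j|^2-4)\,b_j,\qquad
b_j:=|w_i^*R_{j-1}w_j|^2\le Z_{j-1}q_j.
\]
Here we used that the fraction is at most $2t_j$ when $t_j\ge0$, and at most
$t_j/2$ when $t_j<0$ because $8\tau\le1$.

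For $0\le\sigma\le1/4$ we have
$\E e^{\sigma(2|g_j|^2-4)}=e^{-4\sigma}/(1-2\sigma)\le1$. The quantities $b_j,q_j$
depend only on $g_1,\dots,g_{j-1}$, and $b_j\le\tau^2$ when $Z_{j-1},q_j\le\tau$.
So $\exp(Z_j/(4\tau^2))$, stopped when $Z_j$ first exceeds $\tau$, is a
supermartingale. It follows that
$\mathbb P(q_i>\tau)\le e^{-1/(8\tau)}=e^{-\ell}$. Since $q_i$ is independent of
$g_i$,
\[
\E|g_i-g_i'|^2\le e^{-\ell}+\E|g_i|^21_{\{|g_i|^2>4\ell\}}
=e^{-\ell}+(1+4\ell)e^{-4\ell}\le2e^{-\ell}.\qedhere
\]
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:lower}}

Since $\rho^2\ge0$, the theorem follows by homogeneity from the next statement.

\begin{prop}\label{prop:split}
Assume \eqref{eq:H}. With probability at least $1-Ce^{-d}$,
\[
\Big|\norm{\A(X)}_2^2-\fn X^2-\frac1m\rho(\eta(X))^2\Big|\le C\sqrt{\frac dm}
\]
for all $X=\alpha uv^\top+\beta\hat u\hat v^\top$ with $u,\hat u\in U$,
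$v,\hat v\in V$ and $|\alpha|,|\beta|\le1$.
\end{prop}

\begin{proof}
Define
\begin{equation}\label{eq:huber}
H(\eta):=\norm{P\eta}_2^2-\rho(\eta)^2
=\max_{z\in K}\big[2\re\ip z\eta-\norm z_2^2\big].
\end{equation}
By \eqref{eq:fourier}, we must show $|H(\eta(X))-m\fn X^2|\lesssim\sqrt{md}$.

Let $G:=[A\ B]$ and
\[
T:=\{(\alpha u,0):u\in U,\ |\alpha|\le1\}\cup\{(0,v):v\in V\}\subset\cz^{2n}.
\]
Then $\gw(T)\le\gw(U)+\gw(V)\le3\sqrt d$. Put
$f(x,y,\hat x,\hat y):=H(x\odot y+\hat x\odot\hat y)$. Then $H(\eta(X))=f(GM)$,
where $M\in T^4$ has columns $(\alpha u,0)$, $(0,v)$, $(\beta\hat u,0)$,
$(0,\hat v)$.

\emph{Step 1: a set containing all the projections.} Consider the seminorm
$\norm x_K:=\max_{z\in K}\norm{z\odot x}_2$. The two constraints defining $K$ give
\[
\norm x_K\le\sqrt{m/d}\,\norm x_2,\qquad
\norm x_K\le(C_0m^2/n)^{1/4}\norm x_4.
\]
The second yields $\E\norm{Gt}_K\lesssim\sqrt m$ for $t\in T$. By the first,
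Lemma~\ref{lem:chain} bounds the uniform deviation of $\norm{Gt}_K$ from its mean
by $C\sqrt{m/d}\cdot\sqrt d$. Let $\mathcal G:=\{x:\norm x_K\le C_1\sqrt m\}$. For
a large absolute constant $C_1$,
\begin{equation}\label{eq:good}
\mathbb P(GT\subset\mathcal G)\ge1-Ce^{-d},\qquad
\mathbb P(Gt\notin\mathcal G)\le1/40\quad\text{for each }t\in T,
\end{equation}
where the second bound is Markov's inequality.

\emph{Step 2: uniform concentration.} For $x,y,x',y'\in\mathcal G$ and $z\in K$,
\[
|\ip z{x\odot y-x'\odot y'}|\le\norm y_K\norm{x-x'}_2+\norm{x'}_K\norm{y-y'}_2.
\]
By \eqref{eq:huber}, $f$ is therefore $4C_1\sqrt m$-Lipschitz on $\mathcal G^4$.
Extend its restriction to a function $\tilde f$ on $\cz^{n\times4}$ with the same
Lipschitz constant (McShane's extension). By Lemma~\ref{lem:chain} and
\eqref{eq:good}, with probability at least $1-Ce^{-d}$,
\[
\sup_{M\in T^4}|f(GM)-\E\tilde f(GM)|\lesssim\sqrt{md}.
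\]

\emph{Step 3: the mean.} Fix $X$ and the corresponding $M$. The entries of
$\eta(X)$ are i.i.d.\ and symmetric, with second moment $\fn X^2$ and $L_6$ norm at
most $2\cdot6^{1/3}<4$. Each of the following events has probability at least
$0.9$:
\begin{gather*}
\tilde f(GM)=H(\eta(X)),\qquad\rho(\eta(X))^2\le Cd,\\
\big|\norm{P\eta(X)}_2^2-m\fn X^2\big|\le C\sqrt m,\qquad
|\tilde f(GM)-\E\tilde f(GM)|\le C\sqrt m.
\end{gather*}
This follows from \eqref{eq:good}, Lemma~\ref{lem:flat}, \eqref{eq:mom} and
Gaussian concentration, respectively. The four events intersect, so
$|\E\tilde f(GM)-m\fn X^2|\lesssim d+\sqrt m\lesssim\sqrt{md}$. Together with
Step~2, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rap}}

The remainder is controlled by the following bound, which we prove after deducing
the theorem.

\begin{prop}\label{prop:rem}
Assume \eqref{eq:H} and fix $\nu\ge1$. With high probability, all $u\in U$ and
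$v\in V$ with $\norm{Bv}_W^2\le\nu$ satisfy
\[
\frac1m\rho(Au\odot Bv)^2\lesssim\sqrt{\frac dm}+\frac{\nu d_1}m+\frac{d_2\log\nu}n.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:rap}]
With high probability $\norm B_{2\to2}^2\lesssim n$. Then every $v\in V$ with
$\sfl(\Psi v)\le\mu_2$ satisfies
\begin{equation}\label{eq:inf}
\norm{Bv}_W^2\le\norm{Bv}_\infty^2\lesssim\mu_2.
\end{equation}
Lemma~\ref{lem:trim} with $\ell=\log n$ gives
$\E\norm g_W\lesssim1+\sqrt{m\log(n)/n}$. Since $\norm\cdot_W$ is
$\sqrt{m/n}$-Lipschitz, Lemma~\ref{lem:chain} with $p=d_2$ shows that
$\sup_{v\in V}\norm{Bv}_W^2\lesssim1+md_2/n$ with high probability. We may thus
apply Proposition~\ref{prop:rem} with $\nu=C\min\{\mu_2,1+md_2/n\}$.

Write $Q(\hat X,X):=\ip{\hat X}{(\A^*\A-\mathrm{id})X}$. By
Proposition~\ref{prop:split}, we obtain $Q(X,X)\lesssim\delta_2$ on $\calS_2$. By
symmetry, $Q(X,X)\lesssim\delta_1$ on $\calS_1$.

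Let $X\in\calS_i$, $\hat X\in\calS_j$ and $\epsilon:=C\sqrt{d/m}$.
Theorem~\ref{thm:lower} says that the Hermitian matrix
\[
\begin{pmatrix}Q(X,X)+\epsilon&Q(X,\hat X)\\
Q(\hat X,X)&Q(\hat X,\hat X)+\epsilon\end{pmatrix}
\]
is positive semidefinite. Its determinant is nonnegative, so
$|Q(\hat X,X)|^2\lesssim\delta_i\delta_j$.
\end{proof}

For Proposition~\ref{prop:rem} we need a variant of Chevet's inequality.

\begin{lemma}\label{lem:chevet}
Let $T$ be a set of unit vectors in $\cz^n$, and let $Y\subset\cz^n$ satisfy
$\norm y_W\le L$ for all $y\in Y$, both sets being nonempty. The function
$\Lambda(G):=\sup_{t\in T,y\in Y}\rho(Gt\odot y)$ is $L$-Lipschitz. For standard
Gaussian $G$ and $g$,
\[
\E\Lambda(G)\le\E\sup_{y\in Y}\rho(\sqrt2g\odot y)+\sqrt2L\,\gw(T).
\]
\end{lemma}

\begin{proof}
The Lipschitz bound follows from
$|\rho(x\odot y)-\rho(x'\odot y)|\le\norm y_W\norm{x-x'}_2$. Let
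$h_K(\zeta):=\max_{z\in K}\re\ip\zeta z$. Since $K\subset E$ is convex,
\[
\rho(x\odot y)=\max_{\zeta\in E,\ \norm\zeta_2\le1}\big[\re\ip px-h_K(\zeta)\big],
\qquad p:=\zeta\odot\bar y,
\]
and here $\norm p_2\le L$. With $\tilde g$ an independent copy of $g$, consider the
processes
\[
\re\ip p{Gt}-h_K(\zeta)\quad\text{and}\quad
\sqrt2\re\ip pg+\sqrt2L\re\ip t{\tilde g}-h_K(\zeta),
\]
indexed by $(t,y,\zeta)$. They have the same means. The variances of their
increments are the two sides of
\[
\tfrac12\fn{pt^*-p't'^*}^2\le\norm{p-p'}_2^2+L^2\norm{t-t'}_2^2.
\]
The Sudakov--Fernique inequality now gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rem}]
Condition on $B$ and let $Y:=\{Bv:v\in V,\ \norm{Bv}_W^2\le\nu\}$, which we may
assume nonempty. By Lemma~\ref{lem:chevet} and concentration, with conditional
probability at least $1-e^{-d_1}$,
\begin{equation}\label{eq:s1}
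\sup_{u\in U,y\in Y}\rho(Au\odot y)\le
\E_g\sup_{y\in Y}\rho(\sqrt2g\odot y)+C\sqrt{\nu d_1}.
\end{equation}
Take $g'$ from Lemma~\ref{lem:trim} with $\ell:=\log(en\nu/d)$. Then
$\E\norm{g-g'}_2^2\le d/\nu$ and $\norm{g'}_W^2\le\theta^2:=8+16\ell m/n$. Since
$\norm y_W\le\sqrt\nu$ on $Y$,
\begin{equation}\label{eq:s2}
\E_g\sup_{y\in Y}\rho(\sqrt2g\odot y)\le\sqrt{2d}+\Lambda'(B),\qquad
\Lambda'(B):=\E_g\sup_{v\in V}\rho(Bv\odot\sqrt2g').
\end{equation}
The index set in $\Lambda'$ no longer depends on $B$. For each $g$, apply
Lemma~\ref{lem:chevet} to $V$ and the singleton $\{\sqrt2g'\}$, and average over
$g$. This shows that $\Lambda'$ is $\sqrt2\theta$-Lipschitz and bounds its mean.
Hence, with probability at least $1-e^{-d_2}$,
\begin{equation}\label{eq:s3}
\Lambda'(B)\le\E\rho(2\tilde g\odot g')+C\theta\sqrt{d_2},
\end{equation}
where $\tilde g$ is an independent copy of $g$.

As $\E\norm{\tilde g\odot(g-g')}_2^2\le d$, we have
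$\E\rho(2\tilde g\odot g')\le\E\rho(2\tilde g\odot g)+2\sqrt d$. By
Lemma~\ref{lem:flat}, $\rho(2\tilde g\odot g)\lesssim\sqrt d$ with probability at
least $0.9$. By the Poincar\'e inequality, its variance is at most
$8\E\norm g_\infty^2\lesssim\log n\le d$. So its mean is $O(\sqrt d)$.

Combining this with \eqref{eq:s1}--\eqref{eq:s3}, we get
\[
\frac1m\sup_{u\in U,y\in Y}\rho(Au\odot y)^2\lesssim
\frac dm+\frac{\nu d_1}m+\frac{d_2}n\log\frac{en\nu}d.
\]
Finally, $d/m\le\sqrt{d/m}$ and
$(d_2/n)\log(en/d)\lesssim\sqrt{d/n}\le\sqrt{d/m}$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:random}}

By symmetry we consider only $\calS_2$. If $\mu_2>d_2$, the minimum in
\eqref{eq:delta} is unchanged by the replacement, so assume $\mu_2\le d_2$. It
suffices to show that $\nu=C(1+\mu_2m/n)$ is admissible in the proof of
Theorem~\ref{thm:rap}.

We use the RIP of partial Fourier matrices \cite{RV}, \cite[Section~12.6]{FR}. It
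states that if $m\ge Ck_0\log^4n$, then with probability at least
$1-n^{-\log^3n}$, every submatrix $W_J$ with $|J|\le k_0$ columns has
$\norm{W_J}_{2\to2}^2\le2m/n$. For $k_0=1$ this bound always holds. Splitting an
arbitrary $J$ into blocks of size at most $\max\{1,\lfloor cm/\log^4n\rfloor\}$
gives
\begin{equation}\label{eq:WJ}
\norm{W_J}_{2\to2}^2\lesssim(m+|J|\log^4n)/n\qquad\text{for all }J.
\end{equation}

Fix such an $\Omega$, and let $\mathcal K:=\{y:\norm y_W^2\le8+16m\log(n)/n\}$.
Lemma~\ref{lem:trim} gives $\E\dist(g,\mathcal K)\le\sqrt2$. By
Lemma~\ref{lem:chain}, $\sup_{v\in V}\dist(Bv,\mathcal K)^2\lesssim d_2$ with high
probability.

Let $y=Bv$ satisfy \eqref{eq:inf}, let $y'$ be its nearest point in $\mathcal K$,
and put $r:=y-y'$. Setting an entry of $y'$ to zero keeps it in $\mathcal K$, so
$|r_j|\le|y_j|$ for all $j$. Thus $\norm r_\infty^2\le C\mu_2$ and
$\norm r_2^2\le Ck\mu_2$, where $k:=\lceil d_2/\mu_2\rceil\le2d_2/\mu_2$. The
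vector $(|r_j|^2/(C\mu_2))_j$ is then a convex combination of indicators of sets of
size at most $k$. By \eqref{eq:WJ},
\[
\norm r_W^2=\Big\Vert\sum_j|r_j|^2w_jw_j^*\Big\Vert_{2\to2}
\lesssim\frac{\mu_2m+d_2\log^4n}n\le1+\frac{\mu_2m}n.
\]
Since $\mu_2\ge\log n$, the same bound holds for $\norm{y'}_W^2$, and hence for
$\norm y_W^2$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Here $o(1)$ refers to $n\to\infty$, uniformly in the other parameters. All three
parts use the fact that a suitable sparse vector shifts the mean of a Gaussian
projection.

\begin{lemma}\label{lem:plant}
Let $G\in\cz^{n\times N}$ be standard Gaussian, with $N\in\{n-1,n\}$ and
$2\le s\le N$. Let $q\in\cz^n$ satisfy $0<\norm q_2^2\le s\log(eN/s)/16$. On an
enlarged probability space there are a random unit vector $t\in\Gamma_s$ and a
standard Gaussian vector $\tilde g$ such that $Gt=q+\tilde g$ with probability
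$1-o(1)$.
\end{lemma}

\begin{proof}
Let $p:=q/\norm q_2$. The row $\xi:=p^*G$ is standard Gaussian and independent of
$(I-pp^*)G$. Let $\gamma\sim CN(0,1)$ be independent of $G$. Since $s\ge2$, the
values $\xi t$, for unit $t\in\Gamma_s$, fill the disc of radius $\norm\xi_{(s)}$.
By \eqref{eq:tops}, this disc contains $\norm q_2+\gamma$ with probability
$1-o(1)$. Choose $t$ as a function of $(\xi,\gamma)$, with $\xi t=\norm q_2+\gamma$
whenever possible. Put $\tilde g:=\gamma p+(I-pp^*)Gt$. Given $(\xi,\gamma)$, the
second summand is standard Gaussian on $p^\perp$. So $\tilde g$ is standard
Gaussian, and $Gt=q+\tilde g$ on the event above.
\end{proof}

We call this \emph{planting} $q$. If $q$ is a function of variables independent of
$G$, we plant it conditionally, and $\tilde g$ is then independent of those
variables.

Flatness is checked as follows. A standard Gaussian $g$ has
$\norm g_2\ge0.95\sqrt n$ and $\norm g_\infty^2\le2\log n$ with probability
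$1-o(1)$. On that event, since $\mu_2\ge10\log n$,
\begin{equation}\label{eq:isflat}
Bv=q+g,\quad\norm q_2^2\le n/16,\quad\norm q_\infty^2\le\mu_2/16
\quad\Longrightarrow\quad\sfl(\Psi v)\le\mu_2.
\end{equation}
This applies to each construction below, because $d_2\le n$.

\begin{proof}[Proof of (a)]
Suppose first that $d_2\ge d_1$. Let $u:=e_1$, $x:=Ae_1$, $y:=Be_1$, $M:=WD_x$ and
$h:=M^*My$. Given $x$, the entry $h_j$ is Gaussian with variance
$|x_j|^2\sum_k|P_{jk}|^2|x_k|^2$. Hence $\E|h_j|^2\ge m/n$ and
$\E|h_j|^4\lesssim(m/n)^2$. H\"older's inequality gives
$\E\norm h_1\gtrsim\sqrt{mn}$ and $\E\norm h_1^2\lesssim mn$. By the Paley--Zygmund
inequality, $\norm h_1\ge c_1\sqrt{mn}$ with probability at least $c_1$, for an
absolute $c_1>0$.

Let $q_j:=\epsilon\sqrt{d_2/n}\,h_j/|h_j|$, where $\epsilon>0$ is a small absolute
constant. Plant $q$ in the last $n-1$ columns of $B$ with sparsity $s_2-1$, and
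let $v:=(e_1-t)/\sqrt2$. Then $Bv=(y-\tilde g-q)/\sqrt2$, and
\[
m\norm{\A(uv^\top)}_2^2=\Big\Vert M\frac{y-\tilde g}{\sqrt2}\Big\Vert_2^2
-\epsilon\sqrt{\frac{d_2}n}\norm h_1+\re\ip{M\tilde g}{Mq}+\frac12\norm{Mq}_2^2.
\]
By \eqref{eq:mom}, the first term is at most $m+C\sqrt m$, except with probability
$c_1/4$. Given $x,y$, the third term is nonpositive with probability at least
$1/2$. The last term is at most $\epsilon^2d_2\norm x_2^2/(2n)$, which is at most
$\epsilon^2d_2$ with probability $1-o(1)$. So with probability at least
$c_1/4-o(1)$, the sum is at most
\[
m+C\sqrt m-\epsilon c_1\sqrt{md_2}+\epsilon^2d_2\le m-c\sqrt{md},
\]
for small $\epsilon$ and large $n$. Both factors in this construction are flat by
\eqref{eq:isflat}. The case $d_1>d_2$ therefore follows by exchanging their roles.
\end{proof}

\begin{proof}[Proof of (b)]
There is a set $J$ of $\kappa$ indices on which the columns $w_j$ have a common
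value $w$. Indeed, if $\Omega$ is a subgroup, then $w_j$ depends only on $j$ modulo
$m$. Put
\[
p:=\kappa^{-1/2}1_J,\qquad a:=\sqrt{d_1}/4,\qquad
b:=\sqrt{\min\{\kappa\mu_2,d_2\}}/4.
\]
Plant $ap$ in $A$ and $bp$ in $B$, independently. With probability $1-o(1)$, this
gives $Au=x:=ap+g$ and $Bv=y:=bp+\tilde g$. Now
\[
W(x\odot y)=\tau w+Z,\qquad\tau:=\sum_{j\in J}x_jy_j,\qquad
Z:=\sum_{j\notin J}g_j\tilde g_jw_j.
\]
The scalar $\tau$ has mean $ab$ and variance $a^2+b^2+\kappa$. The vector $Z$ is
symmetric and independent of $\tau$. By \eqref{eq:mom}, $\norm Z_2^2$ has mean at
least $m-1$ and variance $O(m)$. Since $a,b\to\infty$, with probability at least
$1/3$ we have
\[
\re\ip{\tau w}Z\ge0,\qquad|\tau|^2\ge a^2b^2/4-C\kappa,\qquad
\norm Z_2^2\ge m-C\sqrt m.
\]
As $\norm w_2^2=m/n$ and $\kappa\le n/m$, this gives
$\norm{\A(uv^\top)}_2^2\ge1+a^2b^2/(4n)-C/\sqrt m$.
\end{proof}

\begin{proof}[Proof of (c)]
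Let $u:=e_1$, $x:=Ae_1$ and $k:=\lceil n/\mu_2\rceil$. Let $q$ be supported on the
$k$ largest entries of $x$, with values $\pm\sqrt{d_2/(16k)}$. By averaging, the
signs can be chosen, as a function of $x$, so that
\[
\norm{W(x\odot q)}_2^2\ge\frac mn\cdot\frac{d_2}{16k}\norm x_{(k)}^2.
\]
By \eqref{eq:tops}, the right side is at least $c(m/n)d_2\log\mu_2$ with
probability $1-o(1)$. Plant $q$ in $B$, so that
\[
\sqrt m\,\A(uv^\top)=W(x\odot q)+W(x\odot\tilde g).
\]
The inner product of the two summands has nonnegative real part with probability
at least $1/2$. By \eqref{eq:mom}, $\norm{W(x\odot\tilde g)}_2^2\ge m-C\sqrt m$ with
probability at least $0.9$. Expanding the square proves (c).
\end{proof}

\section{Discussions: What Is Spectral Flatness Needed For?}

Lee and Junge observed that the RIP does not yield the RAP by polarization,
because sums of flat signals need not be flat. The proof of Theorem~\ref{thm:rap}
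avoids this obstacle. It uses only a lower bound on such sums, and by
Theorem~\ref{thm:lower} the lower bound is indifferent to flatness. The prior
serves only to exclude signals whose measurements are too large.

Corollary~\ref{cor:rec} concerns a nonconvex least squares problem, and we do not
claim an efficient algorithm for it. Our proofs also require both dictionaries to
be Gaussian, so they do not address the case $\Psi=I_n$ of
\cite[Corollary~1.5]{LJ}. On the other hand, Theorems~\ref{thm:lower}
and~\ref{thm:rap} use only that $W$ has orthonormal rows and columns of equal
norm. They therefore hold for convolution on any finite abelian group, including
two-dimensional convolution.

\section{Conclusion}

For Gaussian dictionaries, any fixed set of
$C(s_1\log(en/s_1)+s_2\log(en/s_2))$ samples of the convolution stably determines
all sparse signal pairs, flat or not, with high probability. The two-sided
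distortion on flat signals is at most of order \eqref{eq:delta}. In the range of
Theorem~\ref{thm:sharp}, uniform decimation attains this order, and random sampling
attains the smallest possible order when $d\le n/\log^4n$.

\end{document}
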